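# THE CUBIC LAW AND A UNIVERSAL MEAN ERROR OF THE BOUNDARY INTEGRAL METHOD IN QUANTUM BILLIARDS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine how the error $\Delta E$ of the standard boundary integral method, in units of the mean level spacing, depends on the number $b$ of nodes per de Broglie wavelength. Li and Robnik (1995) found numerically that $\langle|\Delta E|\rangle=Ab^{-\alpha}$, with a nonuniversal exponent that drops almost to zero in nonconvex billiards. We prove that each level of a smooth billiard, convex or not, has error $O(b^{-3})$, and we compute the amplitude. If the exterior is nontrapping, the bound $\langle|\Delta E|\rangle\le Cb^{-3}$ holds uniformly in the energy at any density above two nodes per wavelength, with no missing or spurious roots. For strictly star-shaped billiards, the mean complex error tends in the semiclassical limit to $iF(b)$, where $F(b)\sim\zeta(3)/(\pi b^3)$ is an explicit function independent of the shape and of the classical dynamics. These results cover the Robnik billiard for all $0\le\lambda<1/2$.

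## 1. Introduction

Spectral statistics require long sequences of levels that are accurate on the scale of the mean spacing. For billiards these are often computed by the Boundary Integral Method (BIM) of Berry and Wilkinson (1984), at a fixed number $b$ of nodes per wavelength. Li and Robnik (1995), and later Li, Robnik and Hu (1998), measured its error over the lowest hundred states. For the image of the unit disk under $w=z+\lambda z^2$, the fitted exponent fell from about $3.5$ to almost zero at $\lambda=1/4$, where convexity is lost.

The closest rigorous results are of two kinds. At fixed energy, the trapezoidal rule is known to have third order for kernels of this type, with a zeta value as coefficient (Navot 1962, Wu and Martinsson 2021). Convergence for the eigenvalue problem has been studied for Galerkin schemes (Steinbach and Unger 2012) and for Kress quadrature (Zhao and Barnett 2015), with constants depending on the level. At high energy, Galkowski, Rachh and Spence (2025) give estimates for Galerkin, collocation and Nyström methods. These concern scattering problems, where the boundary operator is invertible.

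Our main task is the eigenvalue problem at fixed $b$ and arbitrarily high energy. There the quadrature error acts as a non-Hermitian, energy-dependent perturbation whose effect is comparable with the level spacing, so perturbation theory for isolated levels does not apply. We reduce the problem exactly to a nearly Hermitian matrix and estimate that matrix in a Schatten norm. No assumption on level statistics or on the interior dynamics is needed. Section 2 states the results, section 3 derives the power law, and section 4 computes the universal mean error.

## 2. Boundary Integral Method

Let $\mathcal B$ be a bounded, simply connected domain of area $\mathcal A$ with $C^\infty$ boundary, scaled to have perimeter $2\pi$. We write $\mathbf x(s)$ for the arclength parametrization, $\mathbf n$ for the outer normal and $\kappa$ for the curvature. The real orthonormal eigenfunctions satisfy

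$$(\nabla^2+k_j^2)\psi_j=0,\qquad \psi_j|_{\partial\mathcal B}=0,\qquad k_1\le k_2\le\dots$$

Their normal derivatives $u_j$ solve $u=Q(k_j)u$, where $Q(k)$ has the kernel

$$Q(s,t)=-\frac i2\,c(s,t)\,k\rho H_1^{(1)}(k\rho),\qquad \rho=|\mathbf x(s)-\mathbf x(t)|,\qquad c=\frac{\mathbf n(s)\cdot(\mathbf x(s)-\mathbf x(t))}{\rho^2}.$$

The function $c$ is smooth, with $c(s,s)=\kappa/2$, and $Q(s,s)=-\kappa/2\pi$. With nodes $s_l=2\pi l/N$, BIM looks for the zeros of

$$\mathcal D_N(k)=\det\Big[\delta_{lm}-\frac{2\pi}{N}Q(s_l,s_m)\Big].$$

This is the scheme of Li, Robnik and Hu (1998, eq. 16). Its roots are complex. For a root $z_j$ approximating $k_j$ we put

$$b_j=\frac N{k_j},\qquad \Delta E_j=\frac{\mathcal A}{4\pi}(z_j^2-k_j^2).$$

Let $\mathcal N(k)$ be the exterior Neumann-to-Dirichlet map, which sends $\partial_nw$ to $w|_{\partial\mathcal B}$ for outgoing solutions $w$. We write $(f,g)=\oint f\bar g\,ds$.

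**Theorem 1 (fixed level).** *Let $k_j$ have multiplicity $d$. For large $N$, exactly $d$ roots lie in a small fixed neighbourhood of $k_j$. As $N\to\infty$, their values of $b_j^3\Delta E$ converge to the eigenvalues of the matrix*

$$-\frac{\zeta(3)\mathcal A}{8\pi k_j}\,\big(\mathcal N(k_j)\,\kappa u_l,\,u_{l'}\big),\qquad k_l=k_{l'}=k_j. \tag{1}$$

**Corollary.** *In the Robnik billiard with $0\le\lambda<1/2$, average over a fixed number of lowest levels, each computed at density $b$. Then $b^3\langle|\Delta E|\rangle$ and $b^3\langle|\mathrm{Re}\,\Delta E|\rangle$ have finite limits as $b\to\infty$. Both limits are positive, except possibly at isolated values of $\lambda$.*

For high energies we assume that the exterior is *nontrapping*: all generalized exterior rays leave any given ball within a uniform time. The outgoing Neumann resolvent $R(k)$ is then holomorphic in a strip, and for every compactly supported cutoff $\chi$,

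$$\|\chi R(k)\chi\|\le C/|k|,\qquad \mathrm{Re}\,k\ge k_1/4,\quad |\mathrm{Im}\,k|\le4r, \tag{2}$$

for some $0<r<\min(1,k_1/20)$ (Vainberg 1975, Melrose and Sjöstrand 1978, 1982).

We number the roots in $\mathrm{Re}\,k>k_1/2$, $|\mathrm{Im}\,k|<r/4$ by increasing real part, with multiplicity, breaking ties by the imaginary part. The $j$-th root $z_j$ is compared with the $j$-th level. From now on $\langle\cdot\rangle$ is the mean over all levels with $k_j\le K=N/b$, that is, all levels resolved by at least $b$ nodes per wavelength.

**Theorem 2 (all energies).** *Let the exterior be nontrapping, and let $b_0>2$ and $1\le p<3/2$. There are $C$ and $N_0$ such that, for all $N\ge N_0$ and $b_0\le b\le N/k_1$, the roots $z_j$ with $k_j\le K$ exist, satisfy $|z_j-k_j|\le CN^{-1/3}\log N$, and*

$$\big\langle\,(b_j^3|\Delta E_j|)^p\,\big\rangle\le C. \tag{3}$$

*In particular $\langle|\Delta E|\rangle\le Cb^{-3}$, however many levels are averaged.*

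We call $\mathcal B$ *strictly star-shaped* if $\mathbf x\cdot\mathbf n>0$ for some choice of origin. Its exterior is then nontrapping. This class contains all smooth convex billiards. It also contains the Robnik billiard for $\lambda<1/2$, because on $|z|=1$

$$|1+\lambda z|^2\,\mathrm{Re}(zw'/w)\ge(1-\lambda)(1-2\lambda).$$

**Theorem 3 (universal mean error).** *For a strictly star-shaped billiard and any fixed $b>2$,*

$$\lim_{N\to\infty}\big\langle\Delta E_j-iF(b_j)\big\rangle=0,\qquad F(b)=\frac1{2\pi}\sum_{m\ge1}\left[\frac{mb-1}{\sqrt{mb(mb-2)}}-\frac{mb+1}{\sqrt{mb(mb+2)}}\right]. \tag{4}$$

By subtraction, (4) also holds for the mean over any band $b\le b_j\le b'$. The bracket equals $\int_{mb-1}^{mb+1}(x^2-1)^{-3/2}dx$. Hence $F(b)\ge\zeta(3)/(\pi b^3)$, with asymptotic equality as $b\to\infty$. By Weyl's law $\langle b_j^{-3}\rangle\to\frac25b^{-3}$, so Theorems 2 and 3 give

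$$\frac{2\zeta(3)}{5\pi}\,b^{-3}\le\liminf_{N\to\infty}\langle|\Delta E|\rangle\le\limsup_{N\to\infty}\langle|\Delta E|\rangle\le Cb^{-3}. \tag{5}$$

Thus the semiclassical exponent is exactly $\alpha=3$.

## 3. Derivation of the Power Law

Assume (2) and fix $b_0>2$ and $1<p<3/2$. The case $p=1$ follows by Hölder's inequality. A *window* consists of a centre $k_0\in[k_1/2,\,N/b_0+1]$, the disk $|k-k_0|\le4r$, and the index set $J=\{j:|k_j-k_0|\le5r\}$. Constants are independent of the window and of $N$, which is large. Put

$$\delta=\frac{k_0^2}{N^3},\qquad \epsilon=k_0^{2/3}\delta\le CN^{-1/3},\qquad \mu(q)=\big(|k_0^2-q^2|+k_0^{4/3}\big)^{1/2},\qquad \omega=\min(1,\mu/k_0).$$

We regard $\mu$ and $\omega$ as functions of $D=-i\,d/ds$, acting on the modes $e_q=e^{iqs}$. The weight $\omega$ measures the distance from grazing incidence, and $\|\omega^{-1}\|\le Ck_0^{1/3}$. Schatten norms are written $\|\cdot\|_p$.

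### 3.1. The quadrature error

Through trigonometric interpolation, the matrix $\frac{2\pi}NQ(s_l,s_m)$ acts on the modes $-N/2<q\le N/2$. Let $Q_N$ be its extension by zero to the other modes. Then $\mathcal D_N=\det(I-Q_N)$. Put $P=Q_N-Q$.

**Lemma 1.** *In each window $Q$ and $P$ are of trace class, and $\|P\|+\|\omega^{-1}P\omega\|\le C\delta$. On the modes $|q|\le N/b_0$, in operator norm,*

$$P=\frac{\kappa k^2}{2}\sum_{m\ne0}\big((D+mN)^2-k^2\big)^{-3/2}+O(\delta/N). \tag{6}$$

*Proof.* Fix $1<\gamma<b_0/2$, so that $\gamma|k|\le N/2$. Write $Qe_q=\sigma(s,q)e_q$. We claim that for $|q|\ge\gamma|k|$,

$$\sigma(s,q)=\tfrac12\kappa(s)k^2(q^2-k^2)^{-3/2}+O(|k|^2|q|^{-4}), \tag{7}$$

together with all $s$-derivatives.

Away from $t=s$ the phase $qt+\rho\,\mathrm{Re}\,k$ is nonstationary, since $|\partial_t\rho|\le1$. That part contributes $O(|q|^{-\infty})$. Near $t=s$ we integrate in the signed chord length $y$. Then $t-s=\varphi(s,y)$, with $\varphi$ smooth, $\varphi_y(s,0)=1$ and $1\le\varphi_y\le2$. For $\mathrm{Im}\,k\ge0$ the contribution is

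$$\frac1{2\pi}\iint a(s,y)\,\hat g(\eta)\,e^{i(q\varphi(s,y)-\eta y)}\,dy\,d\eta,\qquad g(y)=k|y|H^{(1)}_1(k|y|).$$

Here $a$ is smooth and compactly supported, with $a(s,0)=-i\kappa/4$, and $|g|\le C(1+|ky|)^{1/2}$. Since $g=-k\partial_kH_0^{(1)}(k|y|)$, we have

$$\hat g(\eta)=2ik^2(\eta^2-k^2)^{-3/2}\qquad\text{for }|\eta|>|k|.$$

Integration by parts in $y$ restricts the integral to $\gamma^{-1/2}\le\eta/q\le3$. Stationary phase at the single critical point $y=0$, $\eta=q$ then gives (7).

For $\mathrm{Im}\,k<0$ use $H^{(1)}_1=2J_1-H_1^{(2)}$. The second term gives the complex conjugate of the case just treated. The first is negligible by nonstationary phase, because $J_1(ky)$ is a superposition of the waves $e^{iky\cos\vartheta}$. This proves (7).

The same argument applies to the transposed kernel. So, for every $l$, the Fourier matrix elements obey

$$|Q_{q'q}|\le C_l|k|^2\max(|q|,|q'|)^{-3}(1+|q-q'|)^{-l}\qquad\text{if }\max(|q|,|q'|)\ge\gamma|k|. \tag{8}$$

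They are summable, so $Q$ is of trace class and sampling gives

$$(Q_N)_{q'q}=\sum_{m,m'}Q_{q'+m'N,\;q+mN}.$$

Every term contributing to $P$ has an index of modulus at least $N/2$. Hence $|P_{q'q}|\le C_l\delta\,(1+||q|-|q'||)^{-l}$. Also $\omega(q)/\omega(q')\le C(1+||q|-|q'||)^{1/2}$. Schur's test gives both norm bounds.

For $|q|\le N/b_0$, the function $Q_Ne_q$ interpolates $Qe_q+\sum_{m\ne0}\sigma(s,q+mN)e_q$. By (7) and (8) the interpolation error is $O(N^{-\infty})$. Now (6) follows from (7) and Schur's test. ∎

### 3.2. Boundary estimates

Let $\Lambda(k)$ be the interior Dirichlet-to-Neumann map. Let $H=\mathrm{diag}(k_j)_{j\in J}$, and let $U:\mathbb C^J\to L^2(\partial\mathcal B)$ have the columns $u_j/\sqrt{2k_j}$.

**Lemma 2.** *In each window $\|U\|^2\le Ck_0$ and $\|\mu\,\mathcal N\omega\|\le C$. Moreover $\Lambda=U(k-H)^{-1}U^*+\Lambda_0$, where $\Lambda_0$ is holomorphic and $\|\Lambda_0f\|\le C(\|f'\|+k_0\|f\|)$.*

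Since $k_0+|q|\le Ck_0^{1/3}\mu(q)$, the lemma implies

$$\|\omega\mathcal N\omega\|\le C/k_0,\qquad \|\mathcal N\|\le Ck_0^{-1/3},\qquad \|\Lambda_0\mathcal N\omega\|\le Ck_0^{1/3}. \tag{9}$$

The bound on $U$ is due to Barnett and Hassell (2011), and the unweighted bound on $\mathcal N$ for real $k$ to Baskin, Spence and Wunsch (2016). A similar grazing weight appears in Barnett, Hassell and Tacy (2018).

*Proof.* Let $v$ be smooth in a collar on either side of the boundary, with boundary value $f$ and normal derivative $g$. Let $y$ be the distance to the boundary. With norms taken over the collar, put

$$\mathcal E=\|\nabla v\|+k_0\|v\|+\|(\nabla^2+k_0^2)v\|.$$

Rellich's identity, with a cutoff times $\partial_y\bar v$ as multiplier, gives

$$\big|\,\|g\|^2+k_0^2\|f\|^2-\|f'\|^2\big|\le C\mathcal E^2. \tag{10}$$

*A trace estimate.* We first show that

$$\|\mu f\|\le C(\|g\|+\mathcal E). \tag{11}$$

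The metric is $dy^2+(1\pm\kappa y)^2ds^2$. After a cutoff in $y$, the Fourier modes of $v$ therefore satisfy

$$v_q''+(k_0^2-q^2)v_q=iqy\,a_q+l_q,\qquad \sum_q\big(\|a_q\|^2+\|l_q\|^2\big)\le C\mathcal E^2.$$

If $q^2\ge k_0^2-k_0^{4/3}$, then $|q^2-k_0^2-\mu^2|\le3k_0^{4/3}$. Integrating the equation against $e^{-\mu y}$ gives

$$\mu|f_q|\le|g_q|+C\big(|q|\mu^{-3/2}\|a_q\|+\mu^{-1/2}\|l_q\|+k_0^{4/3}\mu^{-1/2}\|v_q\|\big).$$

Since $\mu\ge k_0^{2/3}$ and $|q|\le C\mu^{3/2}$, these modes satisfy (11). For the remaining modes $\mu^2\le2(k_0^2-q^2)$. By (10), their contribution to $\|\mu f\|^2$ is at most $C\mathcal E^2+2\sum_{|q|>k_0}\mu^2|f_q|^2$. This proves (11).

*The exterior.* Let $v=R(k)h$, with $h$ supported in a fixed large ball. By (2) and integration by parts, $\mathcal E\le C\|h\|$. So (11) gives $\|\mu\,v|_{\partial\mathcal B}\|\le C\|h\|$.

Now let $w$ be outgoing with Neumann data $g$, and put $f=\mathcal Ng$. The reciprocity relation $|\int wh|=|\oint gv|$ shows that $\|w\|\le C\|\mu^{-1}g\|$ on the ball. Integrating by parts once more,

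$$\mathcal E(w)^2\le Ck_0^2\|\mu^{-1}g\|^2+C\|\mu^{-1}g\|\,\|\mu f\|.$$

Then (11) gives $\|\mu f\|\le C\|\omega^{-1}g\|$, which is the bound on $\mathcal N$.

*The interior.* Apply (10) to a combination $\sum c_j\psi_j$ of levels within a bounded distance of $k_0$. This gives $\|\sum c_ju_j\|^2\le Ck_0^2\sum|c_j|^2$, which bounds $U$.

By Green's formula, the interior solution $v$ with boundary value $f$ has the expansion coefficients $(f,u_j)/(k^2-k_j^2)$. Let $v_0$ be $v$ with the terms $j\in J$ removed. Summing the preceding bound over unit intervals of levels gives $\|v_0\|\le C\|f\|$. Also

$$\|(\nabla^2+k^2)v_0\|\le Ck_0\|f\|,\qquad \|\nabla v_0\|^2\le Ck_0^2\|f\|^2+\|f\|\,\|\partial_nv_0\|.$$

So (10) gives $\|\partial_nv_0\|\le C(\|f'\|+k_0\|f\|)$. Finally,

$$\Lambda_0f=\partial_nv_0-\sum_{j\in J}\frac{(f,u_j)\,u_j}{2k_j(k+k_j)},$$

and the last sum has norm at most $C\|f\|$. ∎

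The next lemma says that few levels concentrate near grazing incidence. Let $\omega_j$ be the weight with centre $k_j$, which is comparable with $\omega$ when $j\in J$. Put

$$m_j=1+k_j^{-2}\|\omega_j^{-p}u_j\|^2 .$$

**Lemma 3.** $\sum_{k_j\le K}m_j\le CK^2$.

*Proof.* It suffices to treat $K\le k_j\le2K$ for large $K$. Modes with $|q|\notin[K/2,4K]$ contribute $O(1)$ per level, because $\|u_j\|\le Ck_j$.

For any other $q$, take $K^{1/3}\le\tau\le8K$ and put $\nu=\sqrt{K\tau}$. Let $\phi=e^{-iqs}\chi(\nu y)$, where $\chi$ is a cutoff equal to one near zero. Green's formula gives

$$(u_j,e_q)=-\int_{\mathcal B}\psi_j(\nabla^2+q^2)\phi-(k_j^2-q^2)\int_{\mathcal B}\psi_j\phi .$$

The support of $\phi$ has area $O(1/\nu)$, and $|(\nabla^2+q^2)\phi|\le C(\nu^2+K^2/\nu)\le C\nu^2$. By Bessel's inequality,

$$\sum_{|k_j-|q||\le\tau}|(u_j,e_q)|^2\le C(K\tau)^{3/2}.$$

Now $\omega_j(q)^2$ is comparable with $(|k_j-|q||+K^{1/3})/K$. Since $p<3/2$, the sum of $(K/\tau)^p(K\tau)^{3/2}$ over dyadic $\tau$ is $O(K^3)$. Summing over the $O(K)$ modes and dividing by $K^2$ proves the lemma. ∎

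### 3.3. Removing the energy dependence

The following factorization is in the spirit of Markus and Matsaev (see Markus 1988). Here the spectrum of $H$ may cross the boundary of the disk, and no spectral gap is assumed. Part (ii) follows the argument of Kahan (1975).

We use two standard facts about taking the strictly upper triangular part of an $n\times n$ matrix. This map has norm at most $C\log(n+2)$ in the operator norm. By Matsaev's theorem it has norm at most $C_p$ in $\|\cdot\|_p$ (Gohberg and Krein 1970).

**Lemma 4.** *Let $H=\mathrm{diag}(h_1\le\dots\le h_n)$ with $\|H\|\le5$. Let $W(z)$ be holomorphic on $|z|\le4$, with $\|W\|\le\epsilon$ and $\|W\|_p\le\eta$. If $\epsilon\log^2(n+2)$ is small enough, there is a constant matrix $V$ with $\|V\|\le2\epsilon$ such that:*

*(i) $z-H-W(z)=(I-Y(z))(z-H-V)$ on $|z|\le\frac12$, where $Y$ is holomorphic and $\|Y\|\le C\sqrt\epsilon$.*

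*(ii) The eigenvalues $\tilde h_j$ of $H+V$, ordered by real part, satisfy*

$$|\tilde h_j-h_j|\le C\epsilon\log(n+2),\qquad \sum_j|\tilde h_j-h_j|^p\le C\eta^p.$$

*(iii) For each fixed continuous $\theta$ supported in $[-\frac14,\frac14]$, uniformly as $\epsilon\log^2(n+2)\to0$,*

$$\sum_j\theta(h_j)\big(\tilde h_j-h_j-W(h_j)_{jj}\big)=o(n^{1-1/p}\eta).$$

*Proof.* (i) Consider the compact convex set $\mathcal K=\{V:\|V\|\le2\epsilon,\ \|V\|_p\le2\eta\}$. For $V\in\mathcal K$ put $Z=H+V$. Let $\Psi(V)$ be the set of $V'\in\mathcal K$ for which $(W(z)-V')(z-Z)^{-1}$ is holomorphic in $|z|<1$. This set is convex. The graph of $\Psi$ is closed, by the maximum principle on circles that avoid the spectrum of the limiting $Z$.

To see that $\Psi(V)$ is nonempty, let $X$ be the orthogonal projector onto the sum of the generalized eigenspaces of $Z$ for eigenvalues in $|z|<1$. Put $S=ZX$. In a Schur basis of that subspace, the strictly upper part of $S$ equals that of $S-S^*=X(V-V^*)X$. Hence $\|S\|\le1+C\epsilon\log(n+2)\le2$.

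Write $W=\sum W_lz^l$ and set $V'=\sum W_lS^lX$. Cauchy's estimates give $V'\in\mathcal K$. The principal parts of $(z-Z)^{-1}$ in the unit disk map into the range of $X$. On that range $z^l-S^l$ is divisible by $z-S$. Thus $V'\in\Psi(V)$.

Kakutani's fixed point theorem now gives $V\in\Psi(V)$. The factorization holds with $Y=(W-V)(z-Z)^{-1}$.

It remains to bound $Y$. For $|\mathrm{Im}\,z|\ge\sqrt\epsilon$, a Neumann series gives $\|Y\|\le6\sqrt\epsilon$. Choose two lines $\mathrm{Re}\,z=x_\pm$, with $0.7\le\pm x_\pm\le0.8$, at distance at least $1/(40n)$ from the spectrum of $Z$. On these lines, inside the unit disk,

$$\|(z-Z)^{-1}\|\le\frac{\|z-Z\|^{n-1}}{|\det(z-Z)|}\le(Cn)^n.$$

On the rectangle $x_-\le x\le x_+$, $|y|\le\sqrt\epsilon$, the maximum principle for the subharmonic function $\log\|Y\|$ gives

$$\log\|Y(x+iy)\|\le\log(6\sqrt\epsilon)+n\log(Cn)\,\frac{\cos(y/\sqrt\epsilon)\cosh(x/\sqrt\epsilon)}{\cos1\;\cosh(0.7/\sqrt\epsilon)}.$$

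By the smallness assumption, the last term is at most one for $|x|\le\frac12$.

(ii) In a Schur basis $Z=\mathrm{diag}(\tilde h_j)+L$, where $L$ is the strictly upper part of $V-V^*$. The numbers $\mathrm{Im}\,\tilde h_j$ are the diagonal entries of $(V-V^*)/2i$. The matrix $\mathrm{diag}(\mathrm{Re}\,\tilde h_j)$ differs from $H$ by the Hermitian part of $V-L$. Both bounds follow from the triangular estimates and the Lidskii–Mirsky inequality for ordered eigenvalues of Hermitian matrices.

(iii) Put $\eta_1=n^{1-1/p}\eta$. Then $\|V\|_1$ and $\sum|\tilde h_j-h_j|$ are $O(\eta_1)$. For a polynomial $f$, expand $\mathrm{tr}f(Z)-\mathrm{tr}f(H)$ once in the eigenvalues and once in $V$. By (ii),

$$\sum_jf'(h_j)(\tilde h_j-h_j-V_{jj})=O\big(\epsilon\log(n+2)\,\eta_1\big).$$

By uniform approximation, the same sum with $\theta$ in place of $f'$ is $o(\eta_1)$. Next, (i) gives $W(h_j)_{jj}-V_{jj}=-(Y(h_j)V)_{jj}$. Writing $Y=\sum Y_lz^l$, we get

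$$\sum_j\theta(h_j)\big(W(h_j)_{jj}-V_{jj}\big)=-\sum_l\mathrm{tr}\big(\theta(H)H^lY_lV\big)=O(\sqrt\epsilon\,\eta_1).\qquad ∎$$

### 3.4. Proof of Theorem 2

*Reduction to a matrix.* The single layer potential with density $\varphi$ has exterior normal derivative $-\frac12(I-Q)\varphi$. It is continuous across the boundary, and its normal derivative jumps by $\varphi$. Therefore

$$(I-Q)^{-1}=\tfrac12(I-\Lambda\mathcal N).$$

(Compare Chandler-Wilde *et al* 2012, Theorem 2.33.) In the strip this inverse has poles only at the levels, and they are simple. Each residue has rank equal to the multiplicity of the level, because $\mathcal N$ equals its transpose and is injective for real $k$. So $\det(I-Q)$ vanishes exactly at the levels, with their multiplicities. We have

$$\mathcal D_N=\det(I-Q)\det(I-T),\qquad T=T_0-\tfrac12U(k-H)^{-1}U^*\mathcal NP,\qquad T_0=\tfrac12(I-\Lambda_0\mathcal N)P.$$

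Lemma 1 and (9) give $\|T_0\omega\|\le Ck_0^{1/3}\delta$ and $\|T_0\|\le C\epsilon$. Factoring out $I-T_0$ and permuting cyclically,

$$\det(I-T)=\det(I-T_0)\,\det\big(I-W(k-H)^{-1}\big),\qquad W=-\tfrac12U^*\mathcal NP(I-T_0)^{-1}U. \tag{12}$$

Here $\|W\|\le Ck_0\cdot k_0^{-1/3}\delta=C\epsilon$. Using $(I-T_0)^{-1}=I+(I-T_0)^{-1}T_0$, we also have

$$W=-\tfrac12(\omega^{-1}U)^*\,(\omega\mathcal N\omega)\,\big[\omega^{-1}P\omega+O(\epsilon\delta)\big]\,(\omega^{-1}U). \tag{13}$$

Put $M=\sum_{j\in J}m_j$. The Araki–Lieb–Thirring inequality, $\mathrm{tr}(BAB)^p\le\mathrm{tr}(B^pA^pB^p)$ for $A,B\ge0$, gives

$$\|\omega^{-1}U\|_{2p}^{2p}\le\|U\|^{2p-2}\|\omega^{-p}U\|_2^2\le Ck_0^pM.$$

Hence $\|W\|_p\le C\delta M^{1/p}$. Since $|J|\le CN^2$, Lemma 4 applies in the variable $(k-k_0)/r$. The eigenvalues $\tilde k_j$, $j\in J$, of the resulting matrix $H+V$ satisfy

$$|\tilde k_j-k_j|\le C\epsilon\log N,\qquad \sum_{j\in J}|\tilde k_j-k_j|^p\le C\delta^pM. \tag{14}$$

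By (12) and Lemma 4(i), they coincide with the roots of $\mathcal D_N$ in the square $|\mathrm{Re}\,k-k_0|<r/4$, $|\mathrm{Im}\,k|<r/4$.

*The numbering.* We must check that these local labels agree with the global ones. Take a vertical segment from $x-ir/4$ to $x+ir/4$ in the square, free of roots and levels. For a trace class function $X(k)$ of small norm at the two endpoints, define

$$\iota(X)=\frac1{2\pi i}\Big(\int d\log\det(I-X)-\big[\mathrm{tr}\log(I-X)\big]_{x-ir/4}^{x+ir/4}\Big),$$

where the integral is along the segment and the last logarithm is given by its power series.

On the other three sides of the rectangle $[k_1/2,x]\times[-r/4,r/4]$ we have $\|T\|\le CN^{-1/3}$. By the argument principle, $\iota(T)$ is the number of roots to the left of $x$ minus the number of levels there. Likewise, $\iota(V(k-H)^{-1})$ is the number of $\tilde k_j$ to the left of $x$ minus the number of $k_j$, $j\in J$, there.

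The index $\iota$ is additive under products and unchanged by the cyclic permutation in (12). It vanishes for the factors $I-T_0$ and $I-Y$, which stay near the identity on the whole segment. The two differences are therefore equal, and

$$z_j=\tilde k_j\qquad\text{whenever }|k_j-k_0|\le r/5 .$$

*Summation.* For these indices $b_j^3|\Delta E_j|\le C|z_j-k_j|/\delta$. Sum (14) over the centres $k_0\in\frac r5\mathbb Z\cap[k_1/2,K+r]$. Lemma 3 gives

$$\sum_{k_j\le K}(b_j^3|\Delta E_j|)^p\le CK^2.$$

By Weyl's law this is (3). ∎

### 3.5. Proof of Theorem 1 and the Corollary

Take $k_0=k_j$. Choose $r$ so small that the window contains no other level and no exterior resonance. On this disk (2) holds by compactness, so (12) is valid for any smooth billiard. The roots near $k_j$ are the zeros of $\det(k-k_j-W(k))$. By Lemma 1, $N^3P$ is bounded and converges strongly to $\zeta(3)k^2\kappa$. Thus, uniformly on the disk,

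$$N^3W(k)\to-\tfrac12\zeta(3)k^2\,U^*\mathcal N(k)\kappa U.$$

Rouché's theorem in the variable $N^3(k-k_j)$ gives Theorem 1.

The limits in the Corollary therefore exist. The ground state is simple, so its amplitude (1) is real analytic in $\lambda\in[0,1/2)$ by analytic perturbation theory. At $\lambda=0$ it equals

$$-\frac{\zeta(3)}4\,\frac{H_0^{(1)}(k_1)}{H_0^{(1)\prime}(k_1)}.$$

This has positive real part, because $|H_0^{(1)}|^2$ has negative derivative by Nicholson's formula. Hence the real part vanishes at most at isolated $\lambda$. ∎

In practice one often locates the minima of $|\mathcal D_N|$ on the real axis. Near a simple level $\mathcal D_N=(k-z_j)g_N(k)$, with $g_N'/g_N$ bounded. The minimum is then at $\mathrm{Re}\,z_j+O(N^{-6})$, so its error is governed by the real part of (1).

## 4. The Mean Error in the Semiclassical Limit

Now let $\mathcal B$ be strictly star-shaped. Write $\mathrm{Op}_k(\sigma)=\sigma(s,D/k)$. We use the boundary local Weyl law of Hassell and Zelditch (2004, Lemma 1.2), which needs no dynamical assumption. For a semiclassical operator whose symbol $\sigma$ is constant, or smooth and compactly supported,

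$$\big\langle k_j^{-2}(\mathrm{Op}_{k_j}(\sigma)u_j,u_j)\big\rangle\to\frac2{\pi\mathcal A}\iint_{|\xi|<1}\sigma\sqrt{1-\xi^2}\,ds\,d\xi\qquad(K\to\infty). \tag{15}$$

In a nonconvex billiard, $\mathcal N$ contains waves that return to the boundary along exterior chords. The next lemma shows that they cancel in the mean.

**Lemma 5.** *For $\sigma$ smooth and compactly supported in $|\xi|<1$,*

$$\big\langle k_j^{-1}(\mathcal N(k_j)\mathrm{Op}_{k_j}(\sigma)u_j,u_j)\big\rangle\to\frac2{i\pi\mathcal A}\iint\sigma\,ds\,d\xi .$$

*Proof. Classical rays.* We use Morawetz's function $\mathbf x\cdot\mathbf v$, where $\mathbf v$ is the unit velocity. It grows at unit rate in free flight. Since $\mathbf x\cdot\mathbf n>0$, exterior reflections increase it, while interior reflections and gliding can only decrease it relative to free flight.

At a boundary phase point $\Omega=(s,\xi)$ with $|\xi|<1$, it equals

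$$a(\Omega)\pm\sqrt{1-\xi^2}\;\mathbf x\cdot\mathbf n,\qquad a(\Omega)=\xi\,\mathbf x(s)\cdot\mathbf x'(s),$$

with the plus sign for outward velocities. A ray of length $L>0$ from $\Omega$ to $\Omega'$ therefore satisfies

$$a(\Omega')-a(\Omega)>L\quad\text{(exterior)},\qquad a(\Omega')-a(\Omega)<L\quad\text{(interior)}. \tag{16}$$

So an exterior and an interior ray with the same end points in phase space never have the same length.

Let $\beta$ be the exterior bounce map, which preserves $ds\,d\xi$. Call $\Omega$ *regular* if its exterior ray escapes after finitely many reflections, all transversal. Regular points form an open set of full measure. Indeed, the rays that reach a tangency form a null set. So do those with infinitely many transversal reflections, because $\beta$ preserves their measure and strictly increases the bounded function $a$.

*Localization.* For symbols supported in a fixed compact subset of $|\xi|<1$, the upper limit of the modulus of the mean is at most $C\|\sigma\|_{L^2}$. This follows from (9), the Cauchy–Schwarz inequality, Lemma 3 and (15). By a partition of unity, we may therefore assume that $\sigma$ is supported close to one regular point.

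The standard geometrical optics construction for transversal reflections then gives an outgoing solution, with a negligible error by (2). Its boundary value yields

$$k\,\mathcal N(k)\mathrm{Op}_k(\sigma)=\mathrm{Op}_k\Big(\frac{\sigma}{i\sqrt{1-\xi^2}}\Big)+\sum_{m=1}^{m_0}R_m(k)+O(k^{-1}).$$

Each $R_m$ is a uniformly bounded Fourier integral operator associated with $\beta^m$. The critical value of its phase is the length $L_m>0$ of the exterior ray. By (15), the first term gives the asserted limit. It remains to show that the bounded numbers $c_j=k_j^{-2}(R_m(k_j)u_j,u_j)$ have mean zero.

*The returning waves.* Let $\mathbf R(t,s,s')$ be the Fourier transform in $k$ of the kernel of $R_m(k)$, cut off smoothly below $k_1$. Put $\mathbf E=\sum_jk_j^{-2}e^{-ik_jt}u_j(s)u_j(s')$. Up to a constant factor,

$$S(t):=\sum_jc_je^{-ik_jt}=\iiint\mathbf R(t-t',s,s')\,\mathbf E(t',s,s')\,dt'\,ds\,ds'.$$

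The wavefront relation of $\mathbf R$ joins $\Omega$ to $\beta^m\Omega$ in time $L_m$. Between transversal points, that of $\mathbf E$ joins only end points of generalized interior rays, in a time equal to their signed length (Melrose and Sjöstrand 1978, 1982).

By the calculus of wavefront sets, $S$ can be singular only at $t=L_m-\ell$, where the interior flow takes $\Omega$ to $\beta^m\Omega$ in time $\ell$. By (16), $S$ is smooth near $t=0$.

Choose a Schwartz function $\varrho$ of integral one whose Fourier transform is supported in that neighbourhood. Then $\sum_jc_j\varrho(k-k_j)$ decays rapidly in $k$. Integrating over $k\le K$ and using Weyl's law,

$$\Big|\sum_{k_j\le K}c_j\Big|\le C+C\sum_j(1+|K-k_j|)^{-4}=o(K^2).\qquad ∎$$

*Proof of Theorem 3.* Put $w_j=-(\mathcal N(k_j)P(k_j)u_j,u_j)/(4k_j)$. Hölder's inequality gives

$$\|\omega^{-1}f\|\le\|\omega^{-p}f\|^{1/p}\|f\|^{1-1/p}. \tag{17}$$

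By (13) and (17), $|w_j|\le C\delta m_j^{1/p}$ and $|W(k_j)_{jj}-w_j|\le C\epsilon\delta m_j$. Let $\theta$ be the hat function supported in $[-r/5,r/5]$. Since $|J|\le M$, Lemma 4(iii) gives, uniformly over the windows,

$$\sum_j\theta(k_j-k_0)(z_j-k_j-w_j)=o(\delta M).$$

Multiply by $\mathcal Ak_0/2\pi$ and sum over the centres used in section 3.4. The hat functions form a partition of unity, and the right side sums to $o(K^2)$. Replacing $k_0$ by $k_j$ or by $(z_j+k_j)/2$ costs $O(K)$. The $o(K^2)$ levels within a bounded distance of $K$ contribute $o(K^2)$, by the $\ell^p$ bounds and Hölder's inequality. Hence

$$\langle\Delta E_j\rangle=-\frac{\mathcal A}{8\pi}\big\langle(\mathcal NPu_j,u_j)\big\rangle+o(1). \tag{18}$$

Take $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$, and put $u_j^\sharp=(1-\chi(D/k_j))u_j$. By Lemma 1, (9) and (17),

$$|(\mathcal NPu_j^\sharp,u_j)|\le Cm_j^{1/p}\big(\|u_j^\sharp\|/k_j\big)^{1-1/p}.$$

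By Hölder's inequality, Lemma 3 and (15), the upper limit of the mean of this expression tends to zero as $\chi$ increases to $1$ on $(-1,1)$.

For the remaining part, (6) gives

$$P\,\chi(D/k_j)=\frac{\kappa}{2k_j}\,(\chi G_{b_j})(D/k_j)+O(N^{-2}),\qquad G_b(\xi)=\sum_{m\ne0}\big((\xi+mb)^2-1\big)^{-3/2}.$$

By (9), the remainder contributes $O(N^{-1/3})$ to (18).

Divide $[0,K]$ into finitely many equal bands and freeze $b_j$ in each. The error per level is at most $Cm_j$ times the oscillation of $G$ over the band, which can be made arbitrarily small. In each band apply Lemma 5 with $\sigma=\kappa\chi G$. Finally refine the bands and let $\chi\to1$. The mean error at density $b$ is then

$$-\frac{\mathcal A}{16\pi}\cdot\frac2{i\pi\mathcal A}\oint\kappa\,ds\int_{-1}^1G_b\,d\xi=\frac i{4\pi}\int_{-1}^1G_b\,d\xi=iF(b),$$

because $\oint\kappa\,ds=2\pi$. ∎

## 5. Discussion and conclusions

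The last formula explains the universality. The quadrature error is proportional to the curvature, whose integral is $2\pi$ for every shape, and the area cancels against the level spacing. Exterior chords, which Li, Robnik and Hu (1998) suspected of spoiling the method, change neither the exponent nor the mean error in smooth strictly star-shaped billiards. The collapse of $\alpha$ reported for $1/4<\lambda<1/2$ is therefore not an asymptotic property of this discretization. We do not identify its cause in the original computations.

Two features of the results cannot be improved. First, $F(b)$ diverges like $(b-2)^{-1/2}$, so (3) fails for $b_0=2$. Second, the mean cannot be replaced by a maximum. In the circle $W$ is diagonal, and a level of angular momentum $q$ is displaced by

$$-\tfrac12P_{qq}\,\frac{H_q^{(1)}(k)}{H_q^{(1)\prime}(k)}\,(1+o(1)).$$

At the first zero of $J_q$, the Airy asymptotics show that both this ratio and its imaginary part have size $k^{1/3}$. At fixed $b$, whispering gallery levels thus have errors of order $k^{1/3}$ spacings.

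The upper bounds apply equally to the real parts of the roots, and the Corollary shows that the cubic rate is attained for them at fixed energy. The semiclassical lower bound in (5), however, comes from the imaginary part, since the signed real error averages to zero. We have not determined the limit of $\langle|\mathrm{Re}\,\Delta E|\rangle$. Nonsmooth boundaries, including the cardioid and the stadium, and trapping exteriors at high energy lie outside these theorems.
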